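\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\whp}{\emph{whp}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\dist}{\mathrm{dist}}

\title{The Dependence Depth of a Random Insertion Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how parallel the textbook randomized incremental algorithm for
planar Delaunay triangulation is. Blelloch, Gu, Shun, and Sun obtained
logarithmic dependence depth by breaking each insertion into single triangles,
and left open the depth of the insertions themselves. We show that, with high
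probability, it is $2^{O(\sqrt{\log n})}$ for every set of $n$ points and
$2^{\Omega(\sqrt{\log n})}$ for some. The obstacle to polylogarithmic depth
is the fixed order. If competing insertions back off at random, then on every
input they finish in $O(\log^3 n)$ rounds with optimal work.

The upper bound comes from a general theorem that places no limit on the
number of conflicts of an iteration. It gives depth $2^{O(\sqrt{\log n})}$ for
every algorithm that updates the vertices of a graph locally and in random
order, provided the graph has strongly sublinear separators. We also find
exactly where a random order gives such algorithms subpolynomial depth: a
subgraph-closed class has this property if and only if it is nowhere dense.
\end{abstract}

\section{Introduction}

A randomized incremental algorithm handles its input one element at a time, in
random order. The simplest way to parallelize it is to leave the iterations
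intact and to run together those that do not interfere. For Delaunay
triangulation, each point locks the part of the mesh that it would replace, and
the points that obtain their locks are inserted concurrently. Multicore codes
commonly follow this plan~\cite{BMPS10,Pingali11,BFGS12}. The basic question
about it is how many rounds it needs.

Blelloch, Gu, Shun, and Sun~\cite{BGSS} (BGSS) developed a theory of the
dependences in incremental algorithms, and with it the first incremental
Delaunay algorithm with optimal work and polylogarithmic depth. They later
treated convex hulls~\cite{BGSS20}. These algorithms do not keep the
iterations intact. The triangles of one point appear in different rounds, and
the intermediate states need not be triangulations. BGSS report that a
logarithmic bound for whole insertions appears hard to prove, because one point
can conflict with linearly many triangles. We are not aware of a previous bound
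for whole insertions that is subpolynomial on all inputs.

Large degrees cause the same trouble in graph algorithms. The Jones--Plassmann
algorithm~\cite{JP93} runs greedy coloring in random order, and colors a vertex
once its earlier neighbors are colored. Hasenplaugh et al.~\cite{HKSL14} bound
its depth by $\min\{\Delta,\sqrt m\}$ up to logarithmic factors, for a graph
with $m$ edges and maximum degree $\Delta$. On planar graphs this is about
$\sqrt n$.

Counting dependence paths cannot remove the degree from such bounds. Take a
sequence of $n^{1/4}$ vertices, and give every two consecutive ones $n^{3/4}$
common neighbors. The expected number of end-to-end paths that agree with the
random order is enormous. Yet such a path exists only if the sequence itself is
sorted, which almost never happens. We therefore do not count paths. We show
that a long dependence path forces several vertices from a small,
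predetermined set to receive nearly the same position in the order.

\begin{table}[t]
\centering
\begin{tabular}{llc}
\toprule
Computation & Setting & Worst-case rounds\\
\midrule
Planar Delaunay insertion & fixed random order & $2^{\Theta(\sqrt{\log n})}$\\
(Section~\ref{sec:dt}) & random backoff & $O(\log^3 n)$\\
\midrule
Local graph algorithms & planar graphs & $2^{\Theta(\sqrt{\log n})}$\\
(Section~\ref{sec:local}) & strongly sublinear separators & $2^{O(\sqrt{\log n})}$\\
 & nowhere dense classes & $n^{o(1)}$\\
 & all other subgraph-closed classes & $n^{\Omega(1)}$\\
\bottomrule
\end{tabular}
\caption{Rounds needed when iterations are kept intact. The bounds hold with
high probability and assume nothing about degrees. Both Delaunay algorithms do
$O(n\log n)$ expected work. Scheduling a local algorithm adds linear work.}
\label{tab:results}
\end{table}

\medskip
Our results are listed below and in Table~\ref{tab:results}.

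\begin{enumerate}
\item We prove that a random order has dependence depth
$2^{O(\sqrt{\log n})}$ whenever the conflicts between iterations can be routed
through a graph with small separators. Series-parallel graphs show that this
is tight up to the constant in the exponent (Section~\ref{sec:paths}).

\item We obtain a dichotomy for local graph algorithms, such as greedy coloring
or a sweep of Gauss--Seidel or Gibbs sampling. On a nowhere dense class, a
random order gives all of them subpolynomial depth. On any other
subgraph-closed class, the depth can be polynomial, and a local algorithm run
in random order can evaluate arbitrary circuits (Section~\ref{sec:local}).

\item We settle the question that BGSS left open. The worst-case dependence
depth of planar Delaunay insertions is $2^{\Theta(\sqrt{\log n})}$. So is the
number of rounds when conflicts are resolved by deterministic
reservations~\cite{BFGS12} (Section~\ref{sec:dt}). In particular, the
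logarithmic bound is false.

\item We show that the same algorithm takes $O(\log^3 n)$ rounds, with optimal
work, if in each round a point competes only with probability about $1/\log n$
(Section~\ref{sec:dt}). Fresh randomness is thus more powerful than a single
random order by a superpolylogarithmic factor. For maximal independent set, in
contrast, both give $O(\log n)$ rounds~\cite{Luby86,BFS12,FN18}.
\end{enumerate}

These results concern the textbook insertion procedure, which keeps a valid
Delaunay triangulation after every round. They do not improve the depth of the
triangle-level algorithm of BGSS.

\subsubsection*{Preliminaries}
We generate the random order by giving each element an independent uniform
\emph{time} in $[0,1]$. A path in a graph $G$ is \emph{increasing} if the times
increase along it, and $L(G)$ is the largest number of vertices on such a path.
A bound holds \emph{with high probability} (\whp) if, for every fixed $\lambda$
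and all large $n$, it fails with probability at most $n^{-\lambda}$. Hidden
constants may depend on $\lambda$. Logarithms are binary. Work and depth refer
to the priority-write CRCW PRAM.

As in BGSS, an \emph{iteration dependence graph} of a sequential run is a DAG
on its iterations such that, in every order consistent with the DAG, each
iteration does what it did in that run. Its \emph{depth} is the largest number
of iterations on a directed path.

\section{Dependences of Unbounded Degree}\label{sec:paths}

Let $G$ be a graph on the iterations, fixed before the order is drawn, that
joins any two iterations that might interfere. Then $L(G)$ bounds the
dependence depth. We bound $L(G)$ under the following condition.

\begin{definition}[host]\label{def:host}
Let $\kappa\ge1$ and $0<\delta<1$. A \emph{$(\kappa,\delta)$-host} for $G$ is a
graph $H$, together with a nonempty \emph{territory} $T(x)\subseteq V(H)$ for
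each vertex $x$ of $G$, such that:
\begin{enumerate}
\item[(H1)] every $s$-vertex subgraph of $H$ has a set of at most
$\kappa s^{1-\delta}$ vertices whose removal leaves components with at most
$2s/3$ vertices;
\item[(H2)] every territory induces a connected subgraph of diameter at most
$\kappa$, and every vertex of $H$ is in at most $\kappa$ territories;
\item[(H3)] the territories of adjacent vertices of $G$ intersect or are joined
by an edge.
\end{enumerate}
\end{definition}

A graph that satisfies (H1) is its own host, with $T(x)=\{x\}$. Larger
territories will be needed for Delaunay triangulation.

\begin{theorem}\label{thm:upper}
Fix $\delta$. If $G$ has at most $n$ vertices and has a
$(\kappa,\delta)$-host, then $L(G)\le \kappa^{O(1)}\,2^{O(\sqrt{\log n})}$ \whp.
\end{theorem}

\subsection{Crowded Paths}

Fix integers $j\ge2$ and $M\ge1$, and cut $[0,1]$ into $M$ equal
\emph{windows}. Call a path \emph{crowded} if it has exactly $2^j$ vertices and
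all their times lie in one window. An increasing path visits each window in one
contiguous stretch. Hence
\begin{equation}\label{eq:crowded}
\text{if no path is crowded, then } L(G)<2^jM .
\end{equation}

To rule out crowded paths we use a second linear order $\prec$ on the vertices,
which does not depend on the times. Let $W(v)$ be the set of vertices $u$ for
which some path from $v$ to $u$ with at most $2^j$ vertices has $u$ as its
$\prec$-least vertex. We call $\prec$ \emph{$(j,w)$-narrow} if $|W(v)|\le w$
for all $v$. The least achievable $w$ is the weak $(2^j-1)$-coloring number of
Kierstead and Yang~\cite{KY03}.

\begin{lemma}\label{lem:window}
If a graph with at most $n$ vertices has a $(j,w)$-narrow order, then it has a
crowded path with probability at most $n\,w^jM^{1-j}$.
\end{lemma}

\begin{proof}
Let $P_1$ be a path with $2^j$ vertices. For $i=1,\dots,j$, let $u_i$ be the
$\prec$-least vertex of $P_i$, and let $P_{i+1}$ be the longer part of
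$P_i-u_i$. The path $P_i$ has at least $2^{j+1-i}$ vertices, so
$u_1,\dots,u_j$ exist and are distinct. Since $u_j$ lies on each of
$P_1,\dots,P_j$, all of $u_1,\dots,u_j$ belong to $W(u_j)$.

A crowded path therefore puts $j$ members of some set $W(v)$ into one window.
There are at most $nw^j$ such $j$-subsets, and each falls into one window with
probability $M^{1-j}$.
\end{proof}

\subsection{From Separators to Narrow Orders}

We next show that a graph with a host has a narrow order after a few random
vertices are deleted. The tools are known, and we give proofs because our
parameters grow with $n$. Lemma~\ref{lem:minor} adapts the expander argument
that links separators to shallow minors~\cite{DN16,ER18}.
Lemma~\ref{lem:delete} is a form of Dvo\v{r}\'ak's weighted
version~\cite{Dvorak18} of the separator procedure of Plotkin, Rao, and
Smith~\cite{PRS94}.

A \emph{depth-$\rho$ minor $K_h$} in $G$ is a family of $h$ disjoint vertex
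sets, called \emph{branch sets}. Each induces a connected subgraph of radius at
most $\rho$, and every two are joined by an edge.

\begin{lemma}\label{lem:minor}
Fix $\delta$, and let $\rho\ge1$. If $G$ has a $(\kappa,\delta)$-host and a
depth-$\rho$ minor $K_h$, then $h=O((\kappa^3\rho)^{1/\delta})$.
\end{lemma}

\begin{proof}
Assume $h\ge2$, and let $F$ be a constant-degree expander on the $h$ branch
sets~\cite{HLW06}. Breaking $F$ into components with at most $h/2$ vertices
requires deleting $\Omega(h)$ edges.

For each branch set, pick an \emph{anchor} in the territory of its center. For
each edge of $F$, the two centers are joined in $G$ by a path with at most
$2\rho+2$ vertices, all in the two branch sets. By (H2) and (H3), the
territories along this path contain a path of $H$ between the two anchors with
$O(\kappa\rho)$ vertices. Call it the \emph{route} of the edge. The union $H'$
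of the routes has $s=O(\kappa\rho h)$ vertices. A vertex of $H$ is in
territories from at most $\kappa$ branch sets, so it lies on $O(\kappa)$
routes.

Remove from $H'$ the separator given by (H1). As long as some component holds
more than $h/2$ anchors, counted with multiplicity, remove its separator too.
These components shrink geometrically, so $O(\kappa s^{1-\delta})$ vertices are
removed in all. Deleting from $F$ the edges whose routes were hit leaves
components with at most $h/2$ vertices. Thus
$h=O(\kappa^2(\kappa\rho h)^{1-\delta})$, and so $h^\delta=O(\kappa^3\rho)$.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $g=\lceil\log(2n)\rceil$ and $\rho=2^{j+3}g^2$. Suppose that $G$ has at
most $n$ vertices and no depth-$\rho$ minor $K_h$. Then there is a random set
$X\subseteq V(G)$ that contains each vertex with probability at most
$2^{-j-1}$, and for which $G-X$ always has a $(j,gh^2\rho)$-narrow order.
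\end{lemma}

\begin{proof}
By the minimax theorem it suffices to find, for each probability distribution
$\mu$ on $V(G)$, one set $X$ with $\mu(X)\le2^{-j-1}$ such that $G-X$ has the
required order. Give $v$ the cost $c(v)=\mu(v)+1/n$, so that every nonempty
set costs between $1/n$ and $2$. Let $a=2^{j+2}g$, so that $\rho=2ag$.

\emph{Claim.} Every induced subgraph $G'$ with $n'$ vertices has sets $X'$ and
$Z$ such that $c(X')\le c(V(G'))/a$, $|Z|\le h^2\rho$, and each component of
$G'-X'-Z$ has at most $n'/2$ vertices.

To prove the claim, we maintain $X'$, the branch sets of a depth-$\rho$ clique
minor, and a connected set $C$ with more than $n'/2$ vertices. The set $C$ is
disjoint from $X'$ and from the branch sets, and these contain all its outside
neighbors. Initially $X'$ and the minor are empty, and $C$ is the component of
$G'$ with more than $n'/2$ vertices. If there is none, we are done.

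A step first forgets the branch sets with no neighbor in $C$. It then computes
the breadth-first layers $A_0,A_1,\dots$ of $G'[C]$ from some $v\in C$.
\begin{itemize}
\item Suppose that all of $C$ is within distance $\rho$ of $v$. Form a new
branch set from $v$ and shortest paths to one neighbor in $C$ of each current
branch set. There are always fewer than $h$ branch sets, so the new one has at
most $h\rho$ vertices.
\item Otherwise, some $i\in\{1,\dots,\rho\}$ has
$c(A_i)\le\min\{c(A_{<i}),c(A_{>i})\}/a$. Indeed, an index that fails this test
has $c(A_{\le i})>(1+1/a)c(A_{<i})$ or $c(A_{\ge i})>(1+1/a)c(A_{>i})$. Since
$(1+1/a)^a\ge2$, each of these happens fewer than $ag$ times. Add $A_i$ to
$X'$.
\end{itemize}
Remove the new branch set or the layer from $C$. If a component with more than
$n'/2$ vertices remains, it becomes $C$. Otherwise stop, and let $Z$ be the
union of the branch sets.

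Each component of $G'-X'-Z$ lies either inside the last $C$ or outside it, and
in both cases has at most $n'/2$ vertices. Whenever a layer $A_i$ enters $X'$,
one of $A_{<i}$ and $A_{>i}$ leaves $C$ for good, and we charge $c(A_i)$ to
that set. The charged sets are disjoint, which proves the claim.

Apply the claim to $G$ and then recursively to the components. There are at
most $g$ levels. The union $X$ of all the sets $X'$ therefore has
$\mu(X)\le c(X)\le2g/a=2^{-j-1}$. Order $G-X$ by placing $Z$ first and then
ordering the components recursively. A path whose least vertex is outside $Z$
avoids $Z$, and so stays in one component. Hence $W(v)$ is contained in the
union of the sets $Z$ of the at most $g$ recursive calls that contain $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $j=\lceil\sqrt{(\lambda+2)\log n}\,\rceil+1$. By Lemma~\ref{lem:minor}, we
can apply Lemma~\ref{lem:delete} with $w=gh^2\rho=(\kappa2^j)^{O(1)}$. Draw $X$
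independently of the times, and let $M=2^jw^2$.

If $G$ has a crowded path, that path avoids $X$ with probability at least
$1/2$. By Lemma~\ref{lem:window} applied to $G-X$, the probability that $G$ has
a crowded path is therefore at most
\[
2n\,w^jM^{1-j}\;\le\;2n\,2^{-j(j-1)}\;\le\;n^{-\lambda}.
\]
When it has none, \eqref{eq:crowded} gives $L(G)<4^jw^2$.
\end{proof}

\subsection{A Matching Lower Bound}

We use the diamond graphs known from online algorithms~\cite{IW91}, with a
branching factor that doubles at each level.

\begin{theorem}\label{thm:lower}
For every large $n$ there is a $2$-connected bipartite series-parallel graph
$G$ with at most $n$ vertices such that
$L(G)\ge2^{(1-o(1))\sqrt{2\log n}}$ \whp.
\end{theorem}

\begin{proof}
Fix $\ell\ge2$, and let $G_0$ be a single edge $ab$. For $0\le i<\ell$, obtain
$G_{i+1}$ by replacing every edge of $G_i$ with $q_i=2^i\ell^4$ parallel paths
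of length two. The graph $G_\ell$ is $2$-connected, bipartite, and
series-parallel. It has $\prod_i2q_i=2^{\ell^2/2+O(\ell\log\ell)}$ edges and at
most as many vertices, so we can take $\ell=(1-o(1))\sqrt{2\log n}$.

Pretend that $a$ has time $0$ and $b$ has time $1$, and reveal the other times
level by level. We maintain an increasing path from $a$ to $b$ in $G_i$ with
$2^i$ edges, along each of which the time grows by at least
$2^{-i}(1-1/\ell)^i\ge2^{-i}/4$. To pass to $G_{i+1}$, we need for each edge of
the path a new midpoint whose time lies in the central $1/\ell$ fraction of
that edge's time interval. All $q_i$ midpoints miss with probability at most
$\exp(-q_i2^{-i}/(4\ell))=\exp(-\ell^3/4)$.

Fewer than $2^\ell$ edges are ever refined, so the construction fails with
probability at most $2^\ell\exp(-\ell^3/4)=n^{-\omega(1)}$. Dropping $a$ and
$b$ leaves an increasing path with $2^\ell-1$ vertices.
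\end{proof}

\section{Local Graph Algorithms}\label{sec:local}

A \emph{local algorithm} on a graph $G$, whose vertices may carry input labels,
has one iteration per vertex. The iteration of $v$ reads the labels and states
of $v$ and its neighbors, and writes the state of $v$. Orienting each edge from
its earlier end to its later end gives an iteration dependence graph of depth
$L(G)$.

The Jones--Plassmann schedule runs a vertex once its earlier neighbors have
finished, and takes $L(G)$ rounds. To detect this moment, each vertex keeps a
balanced binary tree over its earlier neighbors, in which a node signals its
parent once its children have signaled. This adds $O(n+m)$ work in total and
polylogarithmic depth per round. The schedule does not use the separators or
the order $\prec$, which appear only in the analysis.

A class has \emph{strongly sublinear separators} if its members satisfy (H1)
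for fixed $\kappa$ and $\delta$. Planar graphs~\cite{LT79} and graphs that
exclude a fixed minor~\cite{AST90} are examples. Theorems~\ref{thm:upper}
and~\ref{thm:lower} give the following.

\begin{corollary}
On a class with strongly sublinear separators, the Jones--Plassmann schedule
runs any local algorithm in random order in $2^{O(\sqrt{\log n})}$ rounds \whp.
On some planar graphs it takes $2^{\Omega(\sqrt{\log n})}$ rounds \whp.
\end{corollary}

We now identify the classes on which the depth is subpolynomial. The
\emph{$b$-subdivision} of a graph replaces each edge by a path with $b$
interior vertices. A subgraph-closed class is \emph{nowhere dense} if, for
every $b\ge0$, it omits the $b$-subdivision of some clique. Ne\v{s}et\v{r}il
and Ossona de Mendez~\cite{NO11} proved that, for such a class and for all $r$
and $\varepsilon>0$, every sufficiently large $n$-vertex member has weak
$r$-coloring number at most $n^\varepsilon$.

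\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C$ be a subgraph-closed class of graphs.
\begin{enumerate}
\item[(a)] If $\mathcal C$ is nowhere dense, then for every $\varepsilon>0$ its
$n$-vertex members have $L(G)\le n^\varepsilon$ \whp.
\item[(b)] Otherwise, $\mathcal C$ contains arbitrarily large graphs with
$L(G)=n^{\Omega(1)}$ \whp. Moreover, there is one local algorithm such that
every Boolean circuit can be encoded as a labeled member of $\mathcal C$, of
polynomial size, on which the algorithm evaluates the circuit \whp\ when run in
random order.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $j\ge2$. Large members of $\mathcal C$ have a $(j,w)$-narrow order with
$w=n^{1/j}$. Let $M=\lceil w^2n^{(\lambda+1)/(j-1)}\rceil$. By
Lemma~\ref{lem:window}, a crowded path exists with probability at most
$n^{-\lambda}$. Otherwise $L(G)<2^jM=O(n^{(\lambda+3)/(j-1)})$, and $j$ was
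arbitrary.

(b) For some $b$, the class contains the $b$-subdivision of every graph. Take a
circuit of input gates and binary NAND gates, numbered $1,\dots,s$ in
topological order. Let $M=(b+1)s$, and make $q=M^{2b+2}$ copies of each gate.
Whenever one gate feeds another, join every copy of the first to every copy of
the second by a path with $b$ interior vertices. Label each vertex with its
role. The resulting graph is in $\mathcal C$ and has $n=s^{O(1)}$ vertices.

All states start blank. A copy of an input writes its bit. An interior vertex
copies the state of its predecessor on its path. A copy of a NAND gate writes
its value if it sees a value for each of its arguments. Every value written is
correct.

Use $M$ windows. We show by induction that gate $i$ has a copy that writes its
value in window $(b+1)i$. Fix such copies for the at most two arguments of
gate $i$. A copy of gate $i$ succeeds if it lies in window $(b+1)i$ and if the
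interior vertices of its paths from the fixed copies lie, in order, in the $b$
preceding windows. These $q$ events are independent and involve no time
examined before. Each has probability at least $M^{-2b-1}$. So the induction
fails with probability at most $s\exp(-M)=n^{-\omega(1)}$. If the circuit is a
chain, the chosen copies lie on an increasing path with at least
$s=n^{\Omega(1)}$ vertices.
\end{proof}

By part (b), the boundary does not come from our choice of schedule. Suppose
that, on some subgraph-closed class that is not nowhere dense, the output of
this algorithm on a random order could be computed in any way with polynomial
work and subpolynomial depth. Then the circuit value problem would have a
randomized algorithm with such bounds.

\section{Delaunay Triangulation}\label{sec:dt}

The input is a set of $n$ points inside a bounding triangle. We assume that
these points and the three \emph{corners} are in general position. The set $S$
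of inserted points always includes the corners, and $\DT(S)$ is its Delaunay
triangulation. A disk is \emph{$S$-empty} if its interior avoids $S$. A point
\emph{encroaches} on a triangle if it lies in the interior of the triangle's
circumdisk.

The \emph{cavity} of an uninserted point $x$ is the set of triangles of
$\DT(S)$ on which it encroaches. It is connected through shared edges. The
Bowyer--Watson insertion~\cite{Bowyer81,Watson81} removes the cavity and joins
$x$ to each of its boundary edges. We say that $x$ \emph{claims} all edges of
the triangles in its cavity, and that two points \emph{collide} if they claim a
common edge.

\begin{fact}\label{fact:commute}
If $x$ and $y$ do not collide, then inserting $x$ changes neither the cavity of
$y$ nor the triangles adjacent to it.
\end{fact}

\begin{proof}
Each of these triangles has an edge claimed by $y$, so none is in the cavity of
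$x$, and all survive. The new cavity of $y$ is connected and contains the old
one, but contains no triangle adjacent to it. Hence the two are equal.
\end{proof}

Points that pairwise do not collide can therefore be inserted simultaneously.
Algorithm~\ref{alg:dt} does so in batches of doubling size. Let
$\beta=\lceil\log n\rceil$. Batch $B_0$ holds the points with time at most
$2^{-\beta}$. For $1\le i\le\beta$, batch $B_i$ holds those with time in
$(p,2p]$, where $p=2^{i-1-\beta}$. A \emph{round} is one pass of the while
loop.

\begin{algorithm}[t]
\caption{\textsc{InsertByReservation}$(\alpha)$}\label{alg:dt}
\KwIn{Points with random times, and a probability $\alpha$.}
\KwOut{The Delaunay triangulation of the points and the corners.}
start from the bounding triangle\;
\For{$i\gets0$ \KwTo $\beta$}{
  $Y\gets B_i$\tcp*{the pending points}
  \While{$Y\ne\emptyset$}{
    make each point of $Y$ \emph{active} independently with probability $\alpha$\;
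    reserve each edge for the earliest active point that claims it\;
    insert the active points that hold all their claims, and remove them from $Y$\;
  }
}
\end{algorithm}

With $\alpha=1$ this is the rule of deterministic reservations~\cite{BFGS12}: a
point waits for every earlier pending point with which it collides. With
$\alpha<1$ it may overtake points that are sitting out. Reservations are made
on edges. Reserving vertices would be too coarse, since all cavities can share
one vertex.

\subsection*{The Structure of a Batch}

Fix a batch $B$, and let $R$ consist of the corners and the earlier batches.
While $B$ is processed, sequentially or by Algorithm~\ref{alg:dt}, we have
$R\subseteq S\subseteq R\cup B$. The next two lemmas are standard sampling
arguments in the style of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{lem:net}
For some $k=O(\log n)$, \whp\ the following holds for all batches: every closed
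$R$-empty disk contains at most $k$ points of $R\cup B$.
\end{lemma}

\begin{proof}
A circle passes through at most three points, and $|B_0|=O(\log n)$ \whp. For a
later batch, condition on $R\cup B$. Each of its input points is in $R$
independently with probability $1/2$. Open disks cut out $O(n^3)$ subsets of
$R\cup B$, and one with more than $k-3$ points avoids $R$ with probability at
most $2^{3-k}$.
\end{proof}

From now on we condition on a partition into batches that has this property,
with $k\ge2$. The order within each batch remains uniformly random. Let
$\Gamma$ be the graph on $R\cup B$ that joins two points if some closed
$R$-empty disk contains both.

\begin{lemma}\label{lem:sparse}
Every set $Q\subseteq R\cup B$ spans at most $9k|Q|$ edges of $\Gamma$.
\end{lemma}

\begin{proof}
Fix a witnessing disk for each edge, and sample each point of $Q$ with
probability $1/k$. With probability at least
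$k^{-2}(1-1/k)^{k-2}\ge1/(3k^2)$, the ends of a given edge are exactly the
sampled points in its disk. The edge is then a Delaunay edge of the sample. By
planarity, the expected number of those is at most $3|Q|/k$.
\end{proof}

Which points interfere depends on the order within the batch, so
Theorem~\ref{thm:upper} does not apply directly. We construct one graph that
covers all orders. Say that $x\in B$ is \emph{near} a pair
$e\subseteq R\cup B$ if some closed $R$-empty disk has both points of $e$ on
its boundary, and either has $x$ in its interior or has $x\in e$. Let $G_B$
join two points of $B$ if they are near a common pair.

At any moment during the batch, $x$ is near every edge that it claims, as the
circumdisks of its cavity show. It is also near every edge that its insertion
creates. In particular, colliding points are adjacent in $G_B$.

\begin{lemma}\label{lem:host}
$G_B$ has an $(O(k^{3/2}),1/2)$-host.
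\end{lemma}

\begin{proof}
For $x\in B$ and for $e=\{a,b\}\subseteq R\cup B$, define the convex polyhedral
regions
\[
U(x)=\{z:|z-x|\le\dist(z,R)\},\qquad
U(e)=\{z:|z-a|=|z-b|\le\dist(z,R)\}.
\]
Thus $U(e)$ is the set of centers of the $R$-empty disks through $a$ and $b$.
The vertices of $H$ are the points of $B$ and the pairs $e$ with
$U(e)\ne\emptyset$. Two vertices are adjacent if their regions meet. The
territory $T(x)$ consists of $x$ and the pairs that $x$ is near. Property (H3)
is immediate.

If $x$ is near $e$, the center of the witnessing disk lies in $U(x)\cap U(e)$.
So territories have diameter at most two. The disks through $a$ and $b$ are
nested on each side of the line $ab$. Hence the $R$-empty ones together contain
at most $k$ points of $B$ on each side, and $e$ is in at most $2k+2$
territories. A point of $B$ is in only its own. This gives (H2).

For (H1), take $s$ vertices of $H$, and let $Q$ be the set of at most $2s$
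points that they involve. Suppose that the regions of two of them meet at $z$.
Then their at most four points all lie in the closed $R$-empty disk with center
$z$ and radius $\dist(z,R)$, and so form a clique of $\Gamma[Q]$. By
Lemma~\ref{lem:sparse}, $Q$ can be ordered so that each point has at most $18k$
later neighbors. There are therefore $O(k^3s)$ cliques with at most four
points. Each accounts for $O(1)$ edges of $H$, so our $s$ vertices span
$O(k^3s)$ edges.

An intersection graph of connected polygonal regions in the plane is a string
graph. Lee~\cite{Lee17} proved that a string graph with $m$ edges has a
$2/3$-balanced separator of size $O(\sqrt m)$. Here that size is
$O(k^{3/2}\sqrt s)$.
\end{proof}

\subsection*{Dependence Depth}

For the lower bound we need points whose dependences contain a diamond graph.
Call a pair of input points \emph{forced} if some closed disk contains these
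two and no other input point or corner. A forced pair is an edge of $\DT(S)$
whenever both of its points are in $S$.

\begin{lemma}\label{lem:realize}
Let $G$ be a $2$-connected triangle-free planar graph with at most $n$
vertices. There is an input of $n$ points that has a point for each vertex of
$G$, and in which every edge of $G$ is forced.
\end{lemma}

\begin{proof}
Embed $G$ in the plane. Each face is bounded by a cycle $c_1,\dots,c_r$ with
$r\ge4$. Inside the face, add a cycle $d_1,\dots,d_r$, join $d_i$ to $c_i$ and
$c_{i+1}$, and add a central vertex adjacent to every $d_i$. The result is a
simple triangulation. Its only $3$-cycles are $c_ic_{i+1}d_i$,
$d_id_{i+1}c_{i+1}$, and those formed by $d_i$, $d_{i+1}$, and a central
vertex. All of them are faces, so the triangulation is $4$-connected.

Dillencourt and Smith~\cite{DS96} proved that every $4$-connected planar graph
is the graph of a convex polytope with all its vertices on a sphere. For each
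edge of $G$, take a plane that supports this polytope in exactly that edge, and
push it slightly inward. It cuts off a cap that has the two ends in its
interior and contains no other vertex. Stereographic projection from a central
vertex maps these caps to disks.

Keep only the images of the vertices of $G$. Place the remaining points and the
corners outside all the disks, and perturb everything into general position.
\end{proof}

\begin{theorem}\label{thm:dt}
Consider sequential Delaunay insertion in random order, with one iteration per
point.
\begin{enumerate}
\item[(a)] For every input of $n$ points, \whp\ the run has an iteration
dependence graph of depth $2^{O(\sqrt{\log n})}$, and
Algorithm~\ref{alg:dt} with $\alpha=1$ takes $2^{O(\sqrt{\log n})}$ rounds.
\item[(b)] For some input of $n$ points, \whp\ every iteration dependence graph
of the run has depth at least $2^{(1-o(1))\sqrt{2\log n}}$, and
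Algorithm~\ref{alg:dt} with $\alpha=1$ takes at least that many rounds.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Say that an iteration \emph{touches} the edges of the triangles that it
removes or creates. Draw an arc from each iteration to every later one that
touches a common edge.

We first check that this is an iteration dependence graph. Suppose that $y$
runs directly after $x$, and that they touch no common edge. Then $x$ created
no triangle in or adjacent to the cavity of $y$. So $y$ had the same cavity
before $x$ was inserted, and the two did not collide. By
Fact~\ref{fact:commute}, exchanging them changes the effect of neither. Every
order consistent with the arcs is reached by such exchanges.

Within a batch $B$, a point is near every edge that it touches, so each arc is
an edge of $G_B$. The depth is therefore at most $\sum_BL(G_B)$. By
Lemma~\ref{lem:host} and Theorem~\ref{thm:upper}, this sum of $O(\log n)$ terms
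is $2^{O(\sqrt{\log n})}$ \whp.

Now let $\alpha=1$. A point that is pending after round $\tau$ of its batch
lost, in that round, to an earlier neighbor in $G_B$. That neighbor was pending
after round $\tau-1$. Tracing back gives an increasing path with $\tau+1$
vertices. So the batch takes at most $L(G_B)$ rounds.

(b) Apply Lemma~\ref{lem:realize} to the graph $G$ of
Theorem~\ref{thm:lower}. Let $uv$ be a forced pair with $u$ earlier than $v$.
In the sequential run, the iteration of $v$ creates the edge $uv$, which it
cannot do if it runs before $u$. Every iteration dependence graph thus has a
directed path from $u$ to $v$, and so has depth at least $L(G)$.

While $u$ and $v$ are both uninserted, they collide. Otherwise
Fact~\ref{fact:commute} would let us insert both without creating $uv$. So with
$\alpha=1$, the point $v$ is inserted in a later round than $u$, and there are
at least $L(G)$ rounds.
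\end{proof}

Part (a) is special to the plane. In $\mathbb R^3$ there are point sets in
which every pair is a Delaunay edge~\cite{DV77}, and for these the argument of
part (b) gives depth $n$.

\subsection*{Rounds with Random Backoff}

The long chains of Theorem~\ref{thm:dt}(b) arise because a point has to wait
for an earlier one that is itself waiting. They do not reflect a shortage of
independent insertions, as the next lemma shows.

\begin{lemma}\label{lem:collide}
At any moment during a batch, the set $Y$ of pending points contains $O(k|Y|)$
colliding pairs.
\end{lemma}

\begin{proof}
Two points that encroach on a common triangle are adjacent in $\Gamma$, so
Lemma~\ref{lem:sparse} counts these pairs. For any other colliding pair $x,y$,
fix adjacent triangles $t$ and $t'$ in the cavities of $x$ and $y$,
respectively. Sample each point of $Y$ with probability $1/(2k)$. Keep the pair
if $x$ and $y$ are sampled and no other sampled point encroaches on $t$ or
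$t'$. This happens with probability at least $1/(12k^2)$.

Consider the Voronoi diagram of $S$ together with the sample. For a kept pair,
the circumcenter of $t$ is interior to the cell of $x$, and that of $t'$ is
interior to the cell of $y$. The segment between them is an edge of the Voronoi
diagram of $S$. It meets the cell of no other sampled point $z$. Indeed, if $a$
is a common vertex of $t$ and $t'$, then both ends of the segment are strictly
closer to $a$ than to $z$, and hence so is the whole segment.

Different kept pairs use different Voronoi edges, and these have disjoint
relative interiors. Draw each kept pair along the part of its segment between
the two open cells, and continue straight to $x$ and $y$ inside those cells.
The drawing has no crossings. So the expected number of kept pairs is at most
$3|Y|/(2k)$, and there were at most $18k|Y|$ pairs of this kind.
\end{proof}

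\begin{theorem}\label{thm:backoff}
For every input of $n$ points, Algorithm~\ref{alg:dt} with
$\alpha=1/\lceil\log n\rceil$ takes $O(\log^3n)$ rounds \whp.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:collide}, at least half of the pending points collide with
$O(k)$ others. Such a point is inserted if it is active and those others are
not. This has probability $\alpha(1-\alpha)^{O(k)}=\Omega(1/\log n)$. Whatever
the current state, a round thus multiplies $|Y|$ by at most
$1-\Omega(1/\log n)$ in expectation. By Markov's inequality, each of the
$O(\log n)$ batches ends within $O(\log^2n)$ rounds \whp.
\end{proof}

The proof uses only that an uncontested attempt succeeds, so contested locks
may be awarded arbitrarily. The same bound on rounds holds if all points are
active and their priorities are redrawn in each round, as in Luby's
algorithm~\cite{Luby86}. A point with $O(k)$ rivals then wins with probability
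$\Omega(1/k)$.

\subsection*{Work Bound}

\begin{theorem}\label{thm:work}
For $\alpha=1$ and for $\alpha=1/\lceil\log n\rceil$,
Algorithm~\ref{alg:dt} can be implemented with $O(n\log n)$ expected work,
including failed attempts, and $O(\log n)$ depth per round.
\end{theorem}

\begin{proof}
Each triangle $t$ stores the set $E(t)$ of input points that encroach on it.
The set of a new triangle is found by filtering the sets of the at most two old
triangles on its boundary edge~\cite{BT93,BGSS}. Each pending point keeps a
growing array of the triangles on which it has encroached during its batch, and
removed triangles are marked. In each round we sort the updates by point or by
edge, which also links the new triangles to one another. This takes $O(\log n)$
work per update and $O(\log n)$ depth.

Batch $B_0$ costs $O(n)$ expected work, since all moments of $|B_0|$ are
constant. Consider a batch with times in $(p,2p]$, where $1/(2n)\le p\le1/2$.
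Call a triangle on $R\cup B$ \emph{possible} if its circumdisk is $R$-empty.
Every triangle that exists during the batch is possible. Let
\[
f(t)=1+|E(t)\cap B|+p|E(t)|,\qquad \Phi=\sum_{t\text{ possible}}f(t)^2 .
\]

We show that $\mathbb E[\Phi]=O(pn)$, with no conditioning on the batches.
Suppose that $t$ has $d\le3$ input points as vertices, and that $r$ input
points and no corner encroach on it. Then $t$ is possible with probability
$(2p)^d(1-p)^r$. Given this, $|E(t)\cap B|$ is binomial with mean at most
$2pr$, so $f(t)^2$ has mean $O((1+pr)^2)$. On the other hand, $t$ is a Delaunay
triangle of the corners and the points with time at most $p/2$ with probability
$(p/2)^d(1-p/2)^r$. The first probability is at most $64\exp(-pr/2)$ times the
second. Hence $\mathbb E[\Phi]$ is at most a constant times the expected size
of that triangulation, which is $O(pn)$.

\emph{Insertions.} For an edge $e$, let $f(e)$ be the maximum of $f$ over the
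possible triangles on $e$. On each side of $e$, one of these triangles has the
apexes of all the others in its circumdisk, so those apexes are in $B$. Thus
$e$ has at most $2f(e)$ possible triangles. Each is created at most once and
removed at most once, so there are $O(f(e))$ changes at $e$. A change filters
$O(f(e)/p)$ points and causes $O(f(e))$ updates. Since
$\sum_ef(e)^2\le3\Phi$, the total cost is $O(\Phi(1/p+\log n))$. This also
covers building the arrays at the start of the batch. Its expectation is
$O(n+pn\log n)$, which sums to $O(n\log n)$ over the batches.

\emph{Selecting points when $\alpha=1$.} Each edge records the earliest pending
point that claims it. Each pending point counts the edges that it claims but
does not hold, and is inserted when its count is zero. A change at $e$ affects
$O(f(e))$ counters, so the bound above applies.

\emph{Selecting points when $\alpha=1/\lceil\log n\rceil$.} An active point
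scans its array and reserves edges by priority writes. A round therefore costs
$O(|Y|+\alpha\Phi)$ in expectation. By the proof of
Theorem~\ref{thm:backoff}, a batch has $O(\log^2n)$ rounds in expectation, and
the sum of $|Y|$ over these rounds has expectation $O(|B|\log n)$. The batch
thus costs $O(pn\log n)$ in expectation, which again sums to $O(n\log n)$.
Finally, the earliest active point always succeeds. So the expected work is
polynomial even when Lemma~\ref{lem:net} fails, and that event contributes
negligibly for large $\lambda$.
\end{proof}

\section{Conclusion}

A random order gives subpolynomial dependence depth even when single iterations
have very many conflicts. For local graph algorithms this happens exactly on
the nowhere dense classes. For planar graphs and for planar Delaunay insertion,
the worst-case depth is $2^{\Theta(\sqrt{\log n})}$. To reach polylogarithmic
depth on all inputs, a Delaunay algorithm must therefore depart from the
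sequential iterations. It can split them, as BGSS do, or let them overtake one
another, as random backoff does.

Two quantitative questions remain. We do not know whether the constant
$\sqrt2$ in the exponent of our lower bound is the true one. We also do not
know whether a simple backoff rule can insert all points in $O(\log n)$ rounds.

\end{document}
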